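\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,latexsym}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{}[section]
\newcommand{\Proof}{\noindent{\bf Proof.}\ \ }
\newcommand{\bbox}{\hfill$\Box$\bigbreak}
\newcommand{\vare}{\varepsilon}

\title{Concatenating many bipartite graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $V_0,\ldots,V_m$ be disjoint nonempty sets of vertices of a graph, where each vertex of $V_{i-1}$ is adjacent to at least a fraction $x_i$ of $V_i$. Let $\phi(x_1,\ldots,x_m)$ be the largest $z$ such that some vertex of $V_m$ must be reached, along $m$-edge paths, from at least a fraction $z$ of $V_0$. Chudnovsky, Hompe, Scott, Seymour and Spirkl studied the case $m=2$ in search of a formula like Kneser's addition theorem, and made a conjecture implying that $\phi(x,x)=1/\lfloor 1/x\rfloor$. We prove that:
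\begin{itemize}
\item their conjecture holds once one more bipartite graph is attached, and in particular $\phi(x,\ldots,x)=1/\lfloor 1/x\rfloor$ for all $m\ge 3$;
\item if every $x_i>1/(k+1)$ and $m\ge (1+o(1))\log_2\log_2 k$, then some $k$ vertices of $V_m$ are between them reached from all of $V_0$, and this bound on $m$ is asymptotically best possible; and
\item for all $x,y$, once there are about $\log_2\log_2(1/y)$ copies of $y$, there is an exact formula of Kneser type for $\phi(x,y,\ldots,y)$.
\end{itemize}
The conjecture for $m=2$ is not settled here.
\end{abstract}

\section{Introduction}

We work with finite simple graphs. A {\em chain of length $m$} is a graph with a partition $(V_0,\ldots,V_m)$ of its vertex set into nonempty sets, such that every edge joins two consecutive sets, and every vertex of $V_{i-1}$ has a neighbour in $V_i$ for $1\le i\le m$. If $i\le j$, we say $u\in V_i$ {\em reaches} $v\in V_j$ if some path from $u$ to $v$ has exactly one vertex in each of $V_i,\ldots,V_j$ and no other vertices.

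For $x_1,\ldots,x_m\in(0,1]$, the chain is {\em $(x_1,\ldots,x_m)$-constrained} if every vertex of $V_{i-1}$ has at least $x_i|V_i|$ neighbours in $V_i$, for $1\le i\le m$. Nothing is assumed about degrees in the other direction. Let $\phi(x_1,\ldots,x_m)$ be the largest $z$ such that, in every such chain, some vertex of $V_m$ is reached by at least $z|V_0|$ vertices of $V_0$.

The function $\phi(x,y)$ was introduced by Chudnovsky, Hompe, Scott, Seymour and Spirkl~\cite{chsss}, and investigated further by Hompe~\cite{hompe}. The aim in~\cite{chsss} was a version of Kneser's theorem~\cite{kneser} with no group present. Cyclic groups show that
$$\phi(x,y)\le \frac{\lceil nx\rceil+\lceil ny\rceil-1}{n}$$
for every integer $n\ge1$, and the initial hope was that some $n$ always gives equality. That was disproved in~\cite{chsss}, which left open what the right statement should be, and proposed the following (5.1 of~\cite{chsss}).

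\begin{thm}\label{conj}
{\bf Conjecture:} Let $k\ge1$ be an integer. If $x+ky>1$ and $kx+y\ge1$, then $\phi(x,y)\ge 1/k$.
\end{thm}

This would give $\phi(x,x)=1/k$ throughout the interval $1/(k+1)<x\le 1/k$. In~\cite{chsss} the conjecture is proved when the degree conditions are imposed in both directions. Without that assumption, $\phi(x,x)=1/k$ is proved there for $1/k-1/(13k^3)\le x\le 1/k$, with longer intervals for small $k$.

We do not prove \ref{conj}. What we show is that both the conjecture and a formula of Kneser type are true for slightly longer chains. For the conjecture, one extra graph is enough.

\begin{thm}\label{three}
Let $k\ge1$ be an integer, and let $x_1,x_2,x_3\in(0,1]$, where $x_1>1/(k+1)$ and $(1-kx_2)(1-kx_3)\le x_2x_3$. Then $\phi(x_1,x_2,x_3)\ge 1/k$.
\end{thm}

If $x_2,x_3\le 1/k$ satisfy the hypothesis of \ref{conj}, then $0\le 1-kx_2\le x_3$ and $0\le 1-kx_3\le x_2$, so \ref{three} applies. (If one of them exceeds $1/k$, the conclusion is trivial, by \ref{basic}.) In particular the diagonal is determined completely.

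\begin{thm}\label{diagonal}
For chains of any length $m\ge3$, and all $x\in(0,1]$, we have $\phi(x,\ldots,x)=1/\lfloor 1/x\rfloor$.
\end{thm}

The obvious reason for some vertex to be reached from a fraction $1/k$ of $V_0$ would be that some $k$ vertices are reached from all of it. Say $S\subseteq V_j$ {\em absorbs} a vertex if that vertex reaches a member of $S$; and $S$ absorbs a set if it absorbs all its members. Call a chain {\em $k$-dense} if every vertex of $V_{i-1}$ has more than $|V_i|/(k+1)$ neighbours in $V_i$, for $1\le i\le m$. Let $f(k)$ be the least $m$ such that, in every $k$-dense chain of length $m$, some set of at most $k$ vertices of $V_m$ absorbs $V_0$. The chain made of $k$ disjoint paths shows that fewer vertices will not do. Our main result is that $f(k)$ exists, and is unbounded but very small.

\begin{thm}\label{main}
$f(k)$ is finite for all $k\ge1$, and $f(k)=\log_2\log_2k+O(\log\log\log k)$ as $k\to\infty$.
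\end{thm}

For instance, if $A_1,\ldots,A_m$ are subsets of a finite group, each of density more than $1/(k+1)$, and $m\ge f(k)$, then $k$ translates of $A_1\cdots A_m$ cover the group. (Let each $V_i$ be a copy of the group, and join $g\in V_{i-1}$ to the members of $gA_{m+1-i}^{-1}$ in $V_i$.) Ruzsa's covering lemma gives this for the difference set $AA^{-1}$; for sums of two different sets, see Shkredov~\cite{shkredov}.

Now the formula. Let $H$ be a graph with bipartition $(A,B)$, both sides nonempty. Its {\em value} is the maximum, over probability distributions $\beta$ on $B$, of $\min_{a\in A}\beta(N(a))$. Let $Z_k$ be the set of all positive values of such graphs with $|B|\le k$. Since twins in $A$ do not affect the value, $Z_k$ is a finite set of rationals, and it contains $1$.

\begin{thm}\label{formula}
Let $x,y\in(0,1]$, let $k=\lfloor 1/y\rfloor$, and let $r\ge f(k)$. Then, with $r$ copies of $y$,
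$$\phi(x,y,\ldots,y)=\min\{z\in Z_k: z\ge x\}.$$
\end{thm}

The cyclic groups of order $n\le 1/y$ give the upper bounds $\lceil nx\rceil/n$. So \ref{formula} says that a cyclic formula becomes correct when these groups are replaced by all weighted bipartite graphs with at most $1/y$ vertices on a side. In the language of section 12 of~\cite{chsss}, $Z_k$ is the set of numbers of ``order'' at most $k$.

The rest of the paper runs as follows.
\begin{itemize}
\item Section 2 restates the problems in terms of fractional covers.
\item Section 3 proves \ref{three} and \ref{diagonal}.
\item Section 4 gives the construction for the lower bound in \ref{main}, and section 5 proves the upper bound.
\item Section 6 deduces \ref{formula}, and section 7 returns to chains of length two.
\end{itemize}

\section{Weighted chains and linear programming}

Fix a chain $(V_0,\ldots,V_m)$. For $u\in V_i$ and $j\ge i$, let $R_j(u)$ be the set of vertices in $V_j$ that $u$ reaches; it is never empty. We often use the fact that if $S\subseteq V_j$ does not absorb $u$, then it absorbs no vertex that $u$ reaches. For a function $w$ we write $w(X)$ for $\sum_{v\in X}w(v)$.

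Let $i<j$. An {\em $(i,j)$-cover} is a nonnegative function $w$ on $V_j$ with $w(R_j(u))\ge1$ for all $u\in V_i$. An {\em $(i,j)$-packing} is a nonnegative function $\alpha$ on $V_i$ such that, for each $v\in V_j$, the vertices that reach $v$ have total weight at most $1$. Let $\tau^*(i,j)$ be the least total weight of an $(i,j)$-cover. By linear programming duality it is also the greatest total weight of an $(i,j)$-packing. Let $\tau(i,j)$ be the least size of a subset of $V_j$ that absorbs $V_i$.

\begin{thm}\label{basic}
In every chain of length $m$:
\begin{itemize}
\item if $i\le i'<j'\le j$, then $\tau^*(i,j)\le\tau^*(i',j')$ and $\tau(i,j)\le\tau(i',j')$;
\item some vertex of $V_m$ is reached by at least $|V_0|/\tau^*(0,m)$ vertices of $V_0$; and
\item if the chain is $(x_1,\ldots,x_m)$-constrained, then $\tau^*(i-1,i)\le 1/x_i$ for $1\le i\le m$.
\end{itemize}
\end{thm}
\Proof
For the first statement, move the weight of each vertex of $V_{j'}$ to one vertex of $V_j$ that it reaches. Since every vertex of $V_i$ reaches $V_{i'}$, this turns an $(i',j')$-cover into an $(i,j)$-cover; and absorbing sets can be moved in the same way. For the second, if $n$ is the greatest number of vertices of $V_0$ that reach one vertex of $V_m$, then the constant function $1/n$ is a $(0,m)$-packing. For the third, use the constant function $1/(x_i|V_i|)$. This proves \ref{basic}.~\bbox

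Call a chain {\em $k$-narrow} if $\tau^*(i-1,i)<k+1$ for $1\le i\le m$. Every $k$-dense chain is $k$-narrow. In the other direction:

\begin{thm}\label{blowup}
Suppose that for $1\le i\le m$, a chain has an $(i-1,i)$-cover $w_i$ with positive rational values and total weight less than $k+1$. Then some $k$-dense chain of length $m$ has the same value of $\tau(0,m)$.
\end{thm}
\Proof
Choose an integer $N\ge1$ such that all the numbers $Nw_i(v)$ are integers, and for $i\ge1$ replace each $v\in V_i$ by $Nw_i(v)$ twins. Then each vertex has at least $N$ neighbours in the next set, which has fewer than $(k+1)N$ members; and $\tau(0,m)$ is unchanged. This proves \ref{blowup}.~\bbox

\section{Three graphs}

The next lemma is used both here and in section 5. It finds a vertex whose neighbourhoods grow so slowly that one vertex further along absorbs everything it reaches at an earlier stage. The double count in (1) is like the one in 4.4 of~\cite{chsss}, and the last step of (2) is a local form of 5.2 of~\cite{chsss}.

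\begin{thm}\label{picks}
In a chain, let $i\le j-3$, let $K=\tau^*(i,j)$, and let
$$\vare=\sqrt{\big(\tau^*(j-2,j-1)-K\big)\big(\tau^*(j-1,j)-K\big)}.$$
Let $p\ge1$ be an integer with $p-1<K-\vare$. Then there exists $S\subseteq V_j$ with $|S|\le p$ such that, for $i<l\le j-2$ and every $(l-1,l)$-cover $w$, the vertices of $V_l$ absorbed by $S$ have total $w$-weight at least $p$.
\end{thm}
\Proof
Both factors under the square root are nonnegative, by \ref{basic}. Let $\alpha$ be an $(i,j)$-packing of total weight $K$. Let $\gamma$ be an optimal $(j-2,j-1)$-cover, and $\delta$ an optimal $(j-1,j)$-cover. For $a\in V_i$ define
$$g(a)=\gamma(R_{j-1}(a))-1,\qquad h(a)=\delta(R_j(a))-1.$$
These are nonnegative, since $a$ reaches a vertex of $V_{j-2}$ and a vertex of $V_{j-1}$.

\medskip\noindent
(1) {\em Every set $A\subseteq V_i$ with $\alpha(A)>\vare$ contains a vertex $a$ with $g(a)h(a)<1$.}

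\medskip\noindent
Each vertex of $V_{j-1}$ has a neighbour in $V_j$, and so the vertices of $V_i$ that reach it have $\alpha$-weight at most $1$. Hence $\sum_a\alpha(a)\gamma(R_{j-1}(a))\le\gamma(V_{j-1})$, that is,
$$\sum_{a\in V_i}\alpha(a)g(a)\le\tau^*(j-2,j-1)-K.$$
Similarly $\sum_a\alpha(a)h(a)\le\tau^*(j-1,j)-K$. The Cauchy--Schwarz inequality gives $\sum_a\alpha(a)\sqrt{g(a)h(a)}\le\vare$. This proves (1).

\medskip\noindent
(2) {\em If $g(a)h(a)<1$, then some $d\in V_j$ is reached by every vertex of $R_{j-2}(a)$.}

\medskip\noindent
Let $C=R_{j-1}(a)$. Every vertex of $C$ has neighbours of $\delta$-weight at least $1$ in $R_j(a)$, so
$$\sum_{d\in R_j(a)}\delta(d)\,\gamma(N(d)\cap C)\ge\gamma(C)=1+g(a).$$
Thus some $d$ satisfies $\gamma(N(d)\cap C)\ge (1+g(a))/(1+h(a))>g(a)$, and therefore $\gamma(C\setminus N(d))<1$. Every vertex of $R_{j-2}(a)$ has neighbours of $\gamma$-weight at least $1$ in $C$, and so has one in $N(d)$. This proves (2).

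\medskip
We choose $a_t\in V_i$ and $d_t\in V_j$ for $t=1,\ldots,p$ in turn. The vertices of $V_i$ not absorbed by $\{d_1,\ldots,d_{t-1}\}$ have $\alpha$-weight at least $K-(t-1)>\vare$. By (1) and (2), we may choose $a_t$ among them, and choose $d_t$ reached by all of $R_{j-2}(a_t)$.

Let $S=\{d_1,\ldots,d_p\}$, and let $i<l\le j-2$. Every vertex of $R_l(a_t)$ reaches $d_t$, and none of them reaches any of $d_1,\ldots,d_{t-1}$. So $R_l(a_1),\ldots,R_l(a_p)$ are pairwise disjoint and absorbed by $S$. Each has $w$-weight at least $1$, because $a_t$ reaches a vertex of $V_{l-1}$. This proves \ref{picks}.~\bbox

We deduce a rounding theorem for fractional covers.

\begin{thm}\label{round}
Let $k\ge1$ be an integer. Suppose a chain of length three satisfies $\tau^*(i-1,i)\le L_i$ for $i=1,2,3$, where $L_1<k+1$ and $(L_2-k)(L_3-k)\le1$. Then $\tau^*(0,3)\le k$.
\end{thm}
\Proof
Suppose that $K=\tau^*(0,3)>k$. By \ref{basic}, $K\le L_2,L_3$, and so $(L_2-K)(L_3-K)<1$. Thus \ref{picks} applies with $i=0$, $j=3$ and $p=k$; let $S$ be the set it provides. With respect to an optimal $(0,1)$-cover, the vertices of $V_1$ not absorbed by $S$ have weight at most $L_1-k<1$. So every vertex of $V_0$ has an absorbed neighbour, and $S$ absorbs $V_0$. But then $K\le|S|\le k$, a contradiction. This proves \ref{round}.~\bbox

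\noindent{\bf Proof of \ref{three} and \ref{diagonal}.}\ \ For \ref{three}, apply \ref{round} with $L_i=1/x_i$, and then \ref{basic}. For \ref{diagonal}, let $k=\lfloor1/x\rfloor$, so that $k\le 1/x<k+1$. By \ref{round} and \ref{basic}, every $(x,\ldots,x)$-constrained chain has $\tau^*(0,m)\le\tau^*(0,3)\le k$, and hence $\phi(x,\ldots,x)\ge1/k$. The union of $k$ disjoint paths gives the reverse inequality. This proves \ref{three} and \ref{diagonal}.~\bbox

\section{A construction}

The integer analogue of \ref{round} is false, and stays false for chains of any fixed length.

\begin{thm}\label{lower}
Let $m\ge1$ and $k\ge(2m+1)^{2^m}$ be integers. Then there is a $k$-dense chain of length $m$ with $\tau(0,m)=k+1$.
\end{thm}
\Proof
Let $n_m=2m+1$, and $n_{i-1}=n_i^2$ for $i=m,\ldots,2$. For $1\le i\le m$, define a chain $G_i$ as follows. Its sets $V_0,\ldots,V_{i-1}$ are copies of the edge set of the complete graph $K_{n_i}$, and its sets $V_i,\ldots,V_m$ are copies of the vertex set. Consecutive copies of the same set are joined by the natural perfect matching, and $V_{i-1}$ is joined to $V_i$ by incidence. A set absorbs $V_0$ in $G_i$ exactly when it meets every edge of $K_{n_i}$. So in the disjoint union of $G_1,\ldots,G_m$ we have $\tau(0,m)=T$, where $T=\sum_{i=1}^m(n_i-1)$.

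For $1\le l\le m$, give weight $1/2$ to the vertices of $V_l$ in $G_l$, and weight $1$ to the other vertices of $V_l$. This is an $(l-1,l)$-cover, of total weight
$$W_l=\sum_{i<l}n_i+\frac{n_l}{2}+\sum_{i>l}\binom{n_i}{2}.$$
Thus $T-W_l\ge s_l$, where $s_l=n_l/2-l-\sum_{i>l}\binom{n_i}{2}$. Now $s_m=1/2$; and $s_{l-1}=s_l+1$ for $l\ge 2$, because $n_{l-1}/2-\binom{n_l}{2}=n_l/2$. Hence $W_l<T$ for all $l$.

Since $T\le mn_1\le k$, we may add $k+1-T$ disjoint paths from $V_0$ to $V_m$, with all weights $1$. Now $\tau(0,m)=k+1$, and each of the covers has total weight less than $k+1$. The result follows from \ref{blowup}. This proves \ref{lower}.~\bbox

\section{Long chains}

In this section we prove the upper bound in \ref{main}. Throughout, $k\ge1$ is an integer, and
$$\lambda=1+\ln(k+1),\qquad \Gamma=2+\ln\lambda.$$
Note that $\Gamma\ge5/2$. All chains in this section are $k$-narrow, and $w_i$ is a fixed $(i-1,i)$-cover of total weight less than $k+1$. For $S\subseteq V_j$ and $1\le i\le j$, let $u_i(S)$ be the $w_i$-weight of the set of vertices in $V_i$ not absorbed by $S$. For $i<j$, define the {\em excess} and the {\em deficit} by
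$$E(i,j)=\tau(i,j)-(k+1),\qquad D(i,j)=(k+1)-\tau^*(i,j).$$
By \ref{basic}, $D(i,j)>0$. Our goal is to show that $E(0,m)<0$. If not, we will bound excesses in terms of deficits, and deficits in terms of excesses, and so obtain a positive number that is smaller than itself.

We begin with the greedy covering argument of Lov\'asz~\cite{lovasz} and Stein~\cite{stein}, applied twice.

\begin{thm}\label{greedy}
Let $3\le i\le j$, let $S\subseteq V_j$, and let $\mu\ge0$. Then
$$\tau(i-3,j)\le|S|+(\mu+1)u_i(S)+\lambda e^{-\mu}u_{i-1}(S).$$
\end{thm}
\Proof
We first show:

\medskip\noindent
(1) {\em Let $2\le l\le j$, let $X\subseteq V_j$, and let $\nu\ge0$. By adding at most $(\nu+1)u_l(X)$ vertices to $X$ we can obtain $X'\subseteq V_j$ with $u_{l-1}(X')\le e^{-\nu}u_{l-1}(X)$.}

\medskip\noindent
Let $t=u_l(X)$. If $t<1$ then $X$ already absorbs $V_{l-1}$, so assume $t\ge1$. At any stage, let $U$ be the set of vertices of $V_{l-1}$ not yet absorbed. Each has neighbours of $w_l$-weight at least $1$, all lying in the set of weight $t$ that the original $X$ does not absorb. By averaging, some $v\in V_l$ satisfies $w_{l-1}(N(v)\cap U)\ge w_{l-1}(U)/t$. Adding a member of $R_j(v)$ multiplies $w_{l-1}(U)$ by at most $1-1/t$. It is enough to do this $\lceil\nu t\rceil\le(\nu+1)t$ times. This proves (1).

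\medskip
Apply (1) to $S$ with $l=i$ and $\nu=\mu$, and then to the resulting set with $l=i-1$ and $\nu=\ln(k+1)$. We obtain a set $S'$ of at most the stated size, with $u_{i-2}(S')<1$. Hence $S'$ absorbs $V_{i-3}$. This proves \ref{greedy}.~\bbox

\begin{thm}\label{merge}
If $h<i<j$, then $2\tau(h,j)\le\tau(h,i)+\tau^*(i,j)$.
\end{thm}
\Proof
Let $S\subseteq V_i$ absorb $V_h$, with $|S|=\tau(h,i)$. Take a maximal collection of disjoint pairs from $S$ such that the two members of each pair reach a common vertex of $V_j$. Let $q$ members of $S$ be left over. Their sets $R_j(v)$ are pairwise disjoint, so $q\le\tau^*(i,j)$. Choosing one vertex of $V_j$ for each pair, and one for each vertex left over, we absorb $V_h$ with at most $(|S|+q)/2$ vertices. This proves \ref{merge}.~\bbox

Next we show that a small deficit forces a small excess.

\begin{thm}\label{excess}
If $j=i+5+h$, where $h\ge0$, then $E(i,j)\le 2^{1-h}\,\Gamma\, D(i,j)$.
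\end{thm}
\Proof
Let $D=D(i,j)$, let $p=\max(0,\lceil k+1-2D\rceil)$, and let $t=k+1-p$. Thus $t\le 2D$. There exists $S\subseteq V_j$ with $|S|\le p$ such that
$$u_l(S)<t\qquad\text{for } i<l\le j-2.$$
Indeed, if $p=0$ we take $S=\emptyset$. If $p\ge1$ we use \ref{picks}: in its notation $\vare<D$, since the chain is $k$-narrow, and so $p-1<k+1-2D=K-D<K-\vare$. In particular $t>0$, and so $p\le k$.

If $S$ absorbs $V_i$, then $E(i,j)<0$ and we are done. Otherwise, the vertices of $V_i,\ldots,V_{j-2}$ not absorbed by $S$ induce a chain $G'$, since each such vertex outside $V_{j-2}$ keeps all its neighbours in the next set. For the same reason, the functions $w_l$ restrict to covers in $G'$, of total weight less than $t\le k+1$. Write $\tau'$ for $\tau$ in $G'$, keeping the numbering of the sets.

By \ref{greedy} in $G'$, with the empty set and $\mu=\ln\lambda$, we have $\tau'(i,i+3)\le\Gamma t$. By \ref{merge},
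$$\tau'(i,l+1)-t\le\big(\tau'(i,l)-t\big)/2\qquad\text{for } i+3\le l<j-2.$$
Since $j-2=i+3+h$, it follows that $\tau'(i,j-2)\le t+2^{-h}\Gamma t$. Move an optimal absorbing set of $G'$ forward to $V_j$, and add $S$. This shows that
$$\tau(i,j)\le p+t+2^{-h}\Gamma t\le k+1+2^{1-h}\Gamma D.$$
This proves \ref{excess}.~\bbox

The converse is where the double logarithm appears. Let
$$\ell=\lceil\log_2\lambda\rceil+7.$$
In the proof we delete vertices at random and repair the damage, as in Alon's bound for transversals~\cite{alon}.

\begin{thm}\label{deficit}
If $\tau(0,m)\ge k+1$ and $\ell<j<m$, then $D(\ell,j)\le 11\,\Gamma\,E(j,m)$.
\end{thm}
\Proof
Let $E=E(j,m)$; so $E\ge0$ by \ref{basic}. Choose $S\subseteq V_m$ absorbing $V_j$, with $|S|=k+1+E$. Then $S$ absorbs $V_l$ for all $l\le j$. Say a vertex is {\em private to} $d\in S$ if it reaches $d$ and no other member of $S$. For $0\le l\le j$, let $Q_l$ be the set of $d\in S$ that have a private vertex in $V_l$, and let $n_l=|S\setminus Q_l|$.

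If $v\in V_l$ is private to $d$, then so is every vertex that $v$ reaches in $V_l\cup\cdots\cup V_j$, because each of them reaches some member of $S$. Hence $Q_0\subseteq\cdots\subseteq Q_j$, and $n_0\ge\cdots\ge n_j$.

\medskip\noindent
(1) {\em For $0\le l<j$, we have $n_l\ge D(l,j)>0$ and $u_{l+1}(Q_l)\le n_l$.}

\medskip\noindent
For each $d\in Q_l$ choose $v_d\in V_l$ private to $d$. The sets $R_j(v_d)$ are pairwise disjoint, so $|Q_l|\le\tau^*(l,j)$; and this gives the first claim, since $|S|\ge k+1$. The sets $R_{l+1}(v_d)$ are also pairwise disjoint. They are absorbed by $Q_l$, and each has $w_{l+1}$-weight at least $1$. So $u_{l+1}(Q_l)\le k+1-|Q_l|\le n_l$. This proves (1).

\medskip\noindent
(2) {\em For $3\le l<j$, we have $n_l^2\le 4E\,n_{l-1}\big(\Gamma+\ln(n_{l-2}/n_{l-1})\big)$.}

\medskip\noindent
Let $\mu=\ln(\lambda n_{l-2}/n_{l-1})\ge0$, and let
$$X=(\mu+1)n_{l-1}+\lambda e^{-\mu}n_{l-2}=n_{l-1}\big(\Gamma+\ln(n_{l-2}/n_{l-1})\big).$$
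Let $\theta=n_l/(2X)$; thus $0<\theta\le 1$. Obtain $S'$ from $S$ by deleting each member of $S\setminus Q_l$ independently with probability $\theta$.

Let $s\in\{l-1,l\}$ and $v\in V_s$. If $Q_l$ absorbs $v$ then so does $S'$. If not, then $v$ is not private to any member of $S$, since $Q_s\subseteq Q_l$. So $v$ reaches at least two members of $S\setminus Q_l$, and $S'$ fails to absorb $v$ with probability at most $\theta^2$. By (1), the expectation of $u_s(S')$ is therefore at most
$$\theta^2u_s(Q_l)\le\theta^2u_s(Q_{s-1})\le\theta^2n_{s-1}.$$
For every outcome, \ref{basic} and \ref{greedy} give
$$k+1\le\tau(0,m)\le\tau(l-3,m)\le|S'|+(\mu+1)u_l(S')+\lambda e^{-\mu}u_{l-1}(S').$$
Taking expectations, we obtain $0\le E-\theta n_l+\theta^2X=E-n_l^2/(4X)$. This proves (2).

\medskip
By (1) and (2), $E>0$, and so $E\ge1$. For $1\le l<j$ let $z_l=\ln\big(n_l/(4\Gamma E)\big)$. Since $n_l\le k+1+E$, we have $z_l\le\lambda$. Let $g=1/\Gamma$. From (2) and the inequality $\ln(1+t)\le t$,
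$$2z_l\le z_{l-1}+\ln\big(1+g(z_{l-2}-z_{l-1})\big)\le(1-g)z_{l-1}+gz_{l-2}\qquad(3\le l<j).$$
Let $\rho=(1+g)/2\le 7/10$. Then $(1-g)\rho+g\le2\rho^2$, and so by induction $z_l\le\lambda\rho^{\,l-2}$ for $1\le l<j$. Now $g\log_2\lambda<1/\ln2$, and hence
$$\lambda\rho^{\log_2\lambda}=(1+g)^{\log_2\lambda}\le e^{1/\ln 2}<5.$$
Also $\rho^5<1/5$. It follows that $z_\ell\le1$, and so by (1), $D(\ell,j)\le n_\ell\le 4e\Gamma E\le11\Gamma E$. This proves \ref{deficit}.~\bbox

Now we close the circle.

\begin{thm}\label{upper}
Every $k$-narrow chain of length at least $\lceil\log_2\lambda\rceil+\lceil\log_2(45\Gamma^3)\rceil+17$ has a set of at most $k$ vertices in its last set that absorbs $V_0$.
\end{thm}
\Proof
Let $h=\lceil\log_2(45\Gamma^3)\rceil$, and $j=\ell+5+h$. By \ref{basic} we may assume that the length is exactly $m=j+5$. Suppose that $\tau(0,m)\ge k+1$. By \ref{merge}, $2(k+1)\le\tau(0,j)+\tau^*(j,m)$, that is, $D(j,m)\le E(0,j)$. Applying \ref{basic}, \ref{excess}, \ref{deficit} and \ref{excess} again, in that order, we obtain
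\begin{align*}
D(j,m)\le E(0,j)\le E(\ell,j)&\le 2\cdot 2^{-h}\,\Gamma\,D(\ell,j)\\
&\le 22\cdot2^{-h}\,\Gamma^2E(j,m)\\
&\le 44\cdot2^{-h}\,\Gamma^3D(j,m).
\end{align*}
This is impossible, since $D(j,m)>0$ and $2^h>44\Gamma^3$. This proves \ref{upper}.~\bbox

\noindent{\bf Proof of \ref{main}.}\ \ By \ref{upper}, $f(k)$ is finite, and at most $\log_2\log_2k+O(\log\log\log k)$. By \ref{lower} and \ref{basic}, $f(k)>m$ whenever $m+\log_2\log_2(2m+1)\le\log_2\log_2k$, which gives the lower bound. This proves \ref{main}.~\bbox

\section{The formula}

We prove \ref{formula} in a slightly stronger form, allowing the later densities to differ.

\begin{thm}\label{formula2}
Let $k\ge1$ and $r\ge f(k)$ be integers, let $x\in(0,1]$, and let $1/(k+1)<y_i\le1/k$ for $1\le i\le r$. Then $\phi(x,y_1,\ldots,y_r)=\min\{z\in Z_k:z\ge x\}$.
\end{thm}
\Proof
Let $z$ be this minimum. By the minimax theorem, the value of a graph with bipartition $(A,B)$ is also the minimum, over probability distributions $\alpha$ on $A$, of $\max_{b\in B}\alpha(N(b))$.

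Let $(V_0,\ldots,V_{r+1})$ be an $(x,y_1,\ldots,y_r)$-constrained chain. The chain $(V_1,\ldots,V_{r+1})$ is $k$-dense, and so some $S\subseteq V_{r+1}$ with $|S|\le k$ absorbs $V_1$. Assign each vertex of $V_1$ to a member of $S$ that it reaches, and let $\beta(d)$ be the fraction of $V_1$ assigned to $d$. Let $H$ be the graph with bipartition $(V_0,S)$ in which $a$ is adjacent to $d$ if $a$ reaches $d$. Every $a\in V_0$ has at least $x|V_1|$ neighbours in $V_1$, so its neighbours in $H$ have $\beta$-weight at least $x$. Thus the value of $H$ is at least $x$. It belongs to $Z_k$, and so it is at least $z$. Taking $\alpha$ uniform on $V_0$, we see that some $d\in S$ is reached by at least $z|V_0|$ vertices of $V_0$.

For the reverse inequality, take a graph with bipartition $(A,B)$ and value $z$, where $|B|\le k$. Choose optimal distributions $\alpha$ on $A$ and $\beta$ on $B$ with rational values, and delete the vertices of weight zero. Replace each vertex by a number of twins proportional to its weight, and call the resulting sets $V_0$ and $V_1$. Let each of $V_2,\ldots,V_{r+1}$ be a copy of $B$. Join the twins of each $b\in B$ to the copy of $b$ in $V_2$, and join consecutive copies of $b$. This chain is $(z,1/k,\ldots,1/k)$-constrained, and hence $(x,y_1,\ldots,y_r)$-constrained; and no vertex of $V_{r+1}$ is reached by more than $z|V_0|$ vertices of $V_0$. This proves \ref{formula2}.~\bbox

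The set $Z_k$ is much richer than the set of fractions with denominator at most $k$. Suppose a bipartite graph has a probability distribution on each side such that every neighbourhood has weight exactly $z$; its value is then $z$. Add a disjoint edge with both ends of weight $z$, normalize, and take the bipartite complement. Now every neighbourhood has weight $1/(1+z)$, and each side has one more vertex. Starting from a single edge, we find that $Z_k$ contains $F_k/F_{k+1}$, where $F_1=F_2=1,F_3=2,\ldots$ are the Fibonacci numbers. So the denominators in \ref{formula} can be exponential in $1/y$.

\section{Two graphs}

Conjecture \ref{conj} itself is not decided by these results, and it cannot be obtained just by deleting $x_1$ from \ref{three}. The pair $(x,y)=(1/5,11/25)$ satisfies $(1-2x)(1-2y)<xy$, and yet $\phi(x,y)<1/2$ by 6.7 of~\cite{chsss}. The step that needs the third graph is (2) of \ref{picks}. With two graphs, the chosen vertex may miss a small part of the neighbourhood it is meant to absorb, and a later vertex can use all these small parts at once.

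Finally, \ref{lower} shows that our proof of \ref{formula} needs long chains, but we do not know whether the formula does.

\begin{thm}\label{question}
{\bf Question:} Is there a constant $r$, independent of $y$, for which the formula of \ref{formula} holds? Does $r=2$ suffice?
\end{thm}

A positive answer with $r=2$ would prove \ref{conj} when $x=y$. To see this, let $k=\lfloor1/y\rfloor$, and suppose that in some $(y,y)$-constrained chain $(B,C,D)$, each vertex of $D$ is reached by at most $z|B|$ vertices of $B$, where $z<1/k$. For each $d\in D$ add a new vertex, adjacent to the vertices of $B$ that do not reach $d$. The new chain shows that $\phi(1-z,y,y)<1$. But $Z_k$ has no member strictly between $1-1/k$ and $1$: in a graph of value less than $1$, every vertex of the second side has a nonneighbour in the first, and under any distribution one of its at most $k$ vertices has weight at least $1/k$. So the formula would give $\phi(1-z,y,y)=1$.

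\end{document}
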